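\documentclass[11pt, letterpaper, oneside]{amsart}

\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ep}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\vs}{\varsigma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\act}{\mathrm{act}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mom}{Mom}
\DeclareMathOperator{\id}{id}
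\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title{Homotopy moment maps and first-order equivariant cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Callies, Fr\'egier, Rogers and Zambon turns each extension of an invariant closed $(n+1)$-form to a cocycle in the Cartan model into a homotopy moment map. Its converse is known to be false. We strengthen the theorem to an equivalence. The extension only needs to be closed modulo products of invariant polynomials, and for connected reductive groups this weaker condition is also necessary for an equivariant moment map to exist. We classify equivariant moment maps in these terms and determine which of them come from true cocycles. For semisimple groups and $n\leq 5$ they all do, up to equivalence, and this range is optimal for every compact semisimple group. For an arbitrary Lie group, we identify moment maps with closed extensions in the BRST model. Finally, on a homogeneous space of compact connected groups, the converse holds in all degrees exactly when the space is formal.
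\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose a Lie group $G$ acts on a manifold $M$ and preserves a closed form $\omega$ of degree $n+1$. There are two natural ways to ask that the action be Hamiltonian. One can ask for a `homotopy moment map', which is an $L_\infty$-morphism from the Lie algebra $\g$ to the observables of $(M,\omega)$ lifting the action. Or one can ask that $\omega$ extend to an equivariant cocycle. The first condition is implied by the second. Our goal is to measure the difference between them exactly.

\subsection{Symplectic geometry}
When $n=1$ there is no difference. As Atiyah and Bott observed \cite{AB}, an equivariant map $\mu\colon\g\to C^\infty(M)$ is a moment map precisely when $\omega-\mu$ is closed in the Cartan model. Moment maps and equivariant extensions are thus two descriptions of one object.

\subsection{Forms of higher degree}
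Homotopy moment maps were introduced by Callies, Fr\'egier, Rogers and Zambon \cite{CFRZ}. Their main theorem carries one direction of the Atiyah--Bott correspondence over to all $n$: an extension of $\omega$ in the Cartan model gives an equivariant moment map, by an explicit formula \cite[Thm.\ 6.8]{CFRZ}. They also showed that, already for $n=2$, some equivariant moment maps are not of this form.

Moment maps were then studied as the primitives of a certain cocycle by Fr\'egier, Laurent-Gengoux and Zambon \cite{FLZ} and by Ryvkin and Wurzbacher \cite{RW}. For compact $G$, Miti and Ryvkin \cite{MR} deduced that a moment map exists if and only if the pullbacks of $\omega$ along the action and the projection $G\times M\to M$ are cohomologous. They also noticed that the Hopf action on $S^3$ has a moment map, although the volume form has no equivariant extension at all. These results leave open how much of an equivariant cocycle can be recovered from a moment map, and which moment maps come from cocycles.

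\subsection{Summary of results}
Only the Cartan calculus and some classical invariant theory are needed. We recall these in Sec.\ \ref{sec:prelim}.

\subsubsection*{Arbitrary Lie groups}
In Sec.\ \ref{sec:brst} we prove, for all $G$ and all $n$, that moment maps correspond to closed extensions of $\omega$ in the BRST model, bijectively on equivalence classes (Thm.\ \ref{thm:brst}). A relationship of this kind was anticipated in \cite[Sec.\ 12.3]{CFRZ}. On the Cartan model, our correspondence is given by the formula of \cite{CFRZ}.

\subsubsection*{First-order extensions}
Sec.\ \ref{sec:main} contains the main result (Thm.\ \ref{thm:main}). Let $I$ be the ideal of invariant polynomials without constant term. We call an equivariant form extending $\omega$ a `first-order extension' if it is closed modulo $I^2$. For every Lie group, the formula of \cite{CFRZ} still gives an equivariant moment map under this weaker hypothesis. If $G$ is connected and reductive, for instance compact, then the hypothesis is also necessary. Moreover, up to equivalence, every equivariant moment map is uniquely the sum of the moment map of a first-order extension and a `decomposable' cohomology class.

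\subsubsection*{The range of the Atiyah--Bott correspondence}
In Sec.\ \ref{sec:range} we attach two classes to an equivariant moment map. They both vanish if and only if it comes from a Cartan cocycle, up to equivalence (Cor.\ \ref{cor:obstr}). It follows that the Atiyah--Bott correspondence remains a bijection for all connected semisimple groups and all $n\leq5$. For a non-trivial compact connected group, it holds for all $(M,\omega)$ if and only if $n=1$, or the group is semisimple and $n\le 5$ (Thm.\ \ref{thm:range}).

\subsubsection*{Examples}
In Sec.\ \ref{sec:examples} we fix the manifold and let the degree vary. On a homogeneous space $G/K$ of compact connected groups, every invariant closed form with a moment map has an equivariant extension if and only if $G/K$ is formal (Thm.\ \ref{thm:formal}).

We discuss related work in Sec.\ \ref{sec:other} and some remaining questions in Sec.\ \ref{sec:end}.

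\section{Preliminaries}\label{sec:prelim}
Our conventions are those of \cite{CFRZ}. Tensor products of graded objects obey the Koszul sign rule.

\subsection{Group actions}
Let $G$ be a finite-dimensional Lie group acting from the left on a connected manifold $M$, and write $\Omega=\Omega^*(M)$. The vector fields $v_x|_p=\frac{d}{dt}\exp(-tx)\cdot p\,|_{t=0}$ define a Lie algebra morphism from $\g$ to the vector fields on $M$. We fix a basis $e_a$ of $\g$, and write $\iota_a$ and $\cL_a$ for the contraction and the Lie derivative along $v_{e_a}$. For $c=x_1\wedge\dots\wedge x_k$ we put $\iota_c=\iota_{v_{x_k}}\cdots\iota_{v_{x_1}}$.

Unless otherwise stated, $\omega$ is a $G$-invariant closed $(n+1)$-form with $n\geq1$.

\subsection{Homotopy moment maps}
Consider the complex
\[
C_\g=\Lambda\g^\vee\otimes\Omega,\qquad \bd=\delta_{\CE}+(-1)^kd\quad\text{on }\Lambda^k\g^\vee\otimes\Omega,
\]
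where $\delta_{\CE}$ is the Chevalley--Eilenberg differential with trivial coefficients. Let $C_\g^+$ be the subcomplex of positive exterior degree. Denote by $\theta^a\in\Lambda^1\g^\vee$ the dual basis, and set
\[
\gamma=\sum_a\theta^a\iota_a .
\]
This operator is even, nilpotent and $\Lambda\g^\vee$-linear. For $\beta\in\Omega$, the element $\iota_\g^k\beta:=\gamma^k\beta/k!$ is the map $\Lambda^k\g\to\Omega$, $c\mapsto\iota_c\beta$. We put
\[
\widetilde\beta=\beta-e^{-\gamma}\beta=\sum_{k\geq1}(-1)^{k+1}\iota^k_\g\beta\ \in C_\g^+ .
\]

A \textbf{homotopy moment map} is an $L_\infty$-morphism $(f_k)$ from $\g$ to the Lie $n$-algebra of observables $L_\infty(M,\omega)$ of \cite{Rogers,CFRZ} such that $df_1(x)=-\iota_{v_x}\omega$. We use only the following description, which the reader may take as the definition. Let $\vs(k)=-(-1)^{k(k+1)/2}$.

\begin{prop}[{\cite[Prop.\ 6.1]{CFRZ}, \cite[Prop.\ 2.5]{FLZ}}]
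Linear maps $f_k\colon\Lambda^k\g\to\Omega^{n-k}$, $1\le k\le n$, are the components of a homotopy moment map if and only if $\varphi=\sum_k\vs(k)f_k\in C_\g^+$ satisfies $\bd\varphi=\widetilde\omega$.
\end{prop}

We refer to $\varphi$ itself as a moment map, and call it \textbf{equivariant} if it lies in $(C_\g^+)^G$. As in \cite[Sec.\ 7]{FLZ}, two moment maps for $\omega$ are \textbf{equivalent} if they differ by $\bd\eta$ for some $\eta\in C_\g^+$. The set of equivalence classes is $\Mom(\omega)$. Requiring $\varphi$ and $\eta$ to be $G$-invariant gives the set $\Mom^G(\omega)$.

\subsection{The Cartan model}
Let $u^a\in S^1\g^\vee$ be the dual basis, placed in degree $2$. The Cartan model is
\[
C_G=C_G(M)=(S\g^\vee\otimes\Omega)^G,\qquad d_G=d-\sum_au^a\iota_a .
\]
We write $\alpha_i$ for the component of $\alpha$ of polynomial degree $i$, and $C_G^+$ for the subcomplex where $\alpha_0=0$. An \textbf{extension} of $\omega$ is a cocycle $\alpha$ of degree $n+1$ with $\alpha_0=\omega$. The set of extensions modulo $d_GC_G^+$ is $\Ext(\omega)$.

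\subsection{Invariant polynomials}
Let $I=(S^+\g^\vee)^\g$. Its square $I^2$ consists of the \textbf{decomposable} invariant polynomials. We regard elements of $S^i\g^\vee$ as symmetric $i$-linear maps, and define equivariant maps $\tau\colon S^i\g^\vee\to\Lambda^{2i-1}\g^\vee$, $i\geq1$, by
\[
\tau(p)=\frac{(-1)^i\,i!\,(i-1)!}{2^{i-1}}\Alt_{2i-1}\bigl(p(\cdot,[\cdot,\cdot],\dots,[\cdot,\cdot])\bigr).
\]
Here $\Alt_k=\frac1{k!}\sum_\sigma(-1)^\sigma\sigma$ is skew-symmetrization. On $I$, this is Cartan's transgression, up to a non-zero factor in each degree. The next theorem is due to Hopf, Koszul, Samelson, Cartan and Chevalley; see \cite[Ch.\ V, VI]{GHV}.

\begin{thm}\label{thm:classical}
Let $\g$ be reductive and put $\cP=\tau(I)$. Then $\tau$ induces an isomorphism $I/I^2\cong\cP$, the dimension of $\cP$ is $\rk\g$, and $(\Lambda\g^\vee)^\g$ is the exterior algebra $\Lambda\cP$. The differential $\delta_{\CE}$ vanishes on $\Lambda\cP$, and $H_{\CE}(\g)=\Lambda\cP$.
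\end{thm}

The elements of $\cP$ are called \textbf{primitive}. They have odd degree. We write $\Lambda^{\geq2}\cP$ for the span of the products of two or more of them.

\section{Moment maps and the BRST model}\label{sec:brst}
In this section $G$ is arbitrary. We construct a map $T$ which turns extensions of $\omega$ into moment maps. It is defined on a complex larger than the Cartan model, and on that complex it loses no information.

\subsection{The BRST model}
The Weil algebra is $W=\Lambda\g^\vee\otimes S\g^\vee$. In terms of $\theta=\sum\theta^ae_a$ and $u=\sum u^ae_a$, its differential is
\[
d_W\theta=u-\tfrac12[\theta,\theta],\qquad d_Wu=-[\theta,u].
\]
Let $B=W\otimes\Omega$ and $D=d_W+d$. The \textbf{BRST model} of Kalkman \cite{Kalkman} is $B$ with the differential
\[
d_B:=e^{\gamma}De^{-\gamma}=D+\sum_a\theta^a\cL_a-\sum_au^a\iota_a;
\]
see also \cite[Ch.\ 4]{GS}. It contains $(C_G,d_G)$ as a subcomplex.

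Let $B^+$ be the ideal generated by the $u^a$. It is preserved by $D$, $\gamma$ and $d_B$. Setting $u=0$ gives a map $\rho\colon B\to C_\g$ with kernel $B^+$, and $\rho D=\bd\rho$. Setting $\theta=u=0$ gives a map $\epsilon\colon B\to\Omega$.

\begin{defi}
A \textbf{BRST extension} of $\omega$ is a $d_B$-closed element of $\omega+B^+$ of degree $n+1$. Two of them are \textbf{equivalent} if their difference lies in $d_BB^+$.
\end{defi}

It matters that every correction term contains a factor $u^a$. Without this requirement, $e^\gamma\omega$ would always be an extension.

\subsection{Transgression}
We use the usual Chern--Simons homotopy. The algebra $W$ is free on the $\theta^a$ and $d_W\theta^a$. Hence there is a unique morphism of differential graded algebras $\phi\colon B\to\R[t,dt]\otimes B$, with respect to $D$, which is the identity on $\Omega$ and satisfies $\phi(\theta)=t\theta$. Explicitly,
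\begin{equation}\label{eq:phi}
\phi(u)=dt\,\theta+tu-\tfrac12t(1-t)[\theta,\theta].
\end{equation}
If $\phi(\beta)=a(t)+dt\,b(t)$, put $h\beta=\int_0^1b(t)\,dt$. Since $a(1)=\beta$ and $a(0)=\epsilon\beta$, we have
\begin{equation}\label{eq:homotopy}
Dh+hD=\id-\epsilon .
\end{equation}
By Eq.\ \eqref{eq:phi}, $h$ vanishes on the subspace $C_\g\subset B$ and takes values in the ideal generated by the $\theta^a$. We can therefore define a $G$-equivariant map of degree $-1$
\[
T=-\rho\,h\,e^{-\gamma}\colon B\to C_\g^+ ,
\]
which vanishes on $\Omega$.

\begin{lemma}\label{lem:chain}
If $\beta\in\Omega$ and $\alpha\in\beta+B^+$, then $\bd T\alpha+Td_B\alpha=\widetilde\beta$.
\end{lemma}
\begin{proof}
The left-hand side is $-\rho(Dh+hD)e^{-\gamma}\alpha$. By Eq.\ \eqref{eq:homotopy}, this equals $\epsilon\alpha-\rho e^{-\gamma}\alpha=\beta-e^{-\gamma}\beta$.
\end{proof}

The next lemma, proved in Appendix \ref{app}, shows that on the Cartan model $T$ is the map of \cite[Thm.\ 6.8]{CFRZ}.

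\begin{lemma}\label{lem:formula}
For $\alpha\in S\g^\vee\otimes\Omega$, the component of $T\alpha$ in $\Lambda^k\g^\vee\otimes\Omega$ is
\begin{equation}\label{eq:formula}
(T\alpha)_k=\sum_{i=1}^{\lfloor\frac{k+1}2\rfloor}\frac{(-1)^i\,i!\,(k-i)!}{2^{i-1}(k-2i+1)!}\,
\Alt_k\bigl(\iota_\g^{k-2i+1}\alpha_i(\cdot,[\cdot,\cdot],\dots,[\cdot,\cdot])\bigr),
\end{equation}
where the arguments of $\iota_\g^{k-2i+1}$ are listed first. In particular, $T\alpha_i$ is the sum of $(\tau\otimes\id)\alpha_i$ and terms of exterior degree greater than $2i-1$.
\end{lemma}

\subsection{The correspondence}

\begin{thm}\label{thm:brst}
Let $G$ be any Lie group acting on $(M,\omega)$.
\begin{enumerate}
\item If $\alpha$ is a BRST extension of $\omega$, then $T\alpha$ is a moment map.
\item If $\varphi$ is a moment map, then
\[
\alpha_\varphi=\omega-e^{\gamma}\sum_au^a\frac{\partial\varphi}{\partial\theta^a}
\]
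is a BRST extension, and $T\alpha_\varphi=\varphi$.
\item $T$ induces a bijection from equivalence classes of BRST extensions to $\Mom(\omega)$.
\end{enumerate}
The same is true for $G$-invariant BRST extensions, $G$-invariant equivalences and $\Mom^G(\omega)$.
\end{thm}
\begin{proof}
Lemma \ref{lem:chain} gives (1). For (2), regard $\varphi$ as an element of $B$. Then
\[
D\varphi=\bd\varphi+\sum_au^a\frac{\partial\varphi}{\partial\theta^a},\qquad \bd\varphi=\omega-e^{-\gamma}\omega .
\]
Hence $\alpha_\varphi=e^\gamma(\omega-D\varphi)$, which is $d_B$-closed. Since $h\omega$, $h\varphi$ and $\epsilon\varphi$ vanish, Eq.\ \eqref{eq:homotopy} gives $T\alpha_\varphi=\rho hD\varphi=\varphi$.

For (3), Lemma \ref{lem:chain} shows that $Td_B=-\bd T$ on $B^+$, so $T$ is defined on equivalence classes. It is surjective by (2). Suppose that $\alpha,\alpha'$ are BRST extensions with $T(\alpha-\alpha')=\bd\eta$ and $\eta\in C_\g^+$. The element $\zeta=e^{-\gamma}(\alpha-\alpha')\in B^+$ is $D$-closed, so
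\[
\zeta=Dh\zeta=D(h\zeta+D\eta).
\]
Moreover $\rho(h\zeta+D\eta)=-T(\alpha-\alpha')+\bd\eta=0$. Thus $e^\gamma(h\zeta+D\eta)$ lies in $B^+$, and it is a $d_B$-primitive of $\alpha-\alpha'$.

All the operators used commute with $G$, and this gives the last statement.
\end{proof}

\section{First-order extensions}\label{sec:main}
We now return to the much smaller Cartan model, and determine which part of the equation $d_G\alpha=0$ is needed for a moment map.

\subsection{The main theorem}
Let $\fj=I^2\cdot S\g^\vee$ be the ideal generated by the decomposable invariant polynomials, and let
\[
J=(\fj\otimes\Omega)^G\subset C_G^+ .
\]
This is a subcomplex, because $d_G$ commutes with multiplication by polynomials.

\begin{defi}
A \textbf{first-order extension} of $\omega$ is an element $\alpha\in C_G$ of degree $n+1$ such that
\[
\alpha_0=\omega\qquad\text{and}\qquad d_G\alpha\in J .
\]
The set of first-order extensions modulo $d_GC_G^++J$ is $\Ext_1(\omega)$.
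\end{defi}

For reductive $\g$, the invariant polynomials form a polynomial algebra with maximal ideal $I$. The terminology expresses that $\alpha$ is closed to first order in the generators of this algebra.

\begin{ep}\label{ep:hopf}
Let $A$ be a connection on the Hopf bundle $S^3\to S^2$ such that $\omega=A\wedge dA$ is a volume form. Since $d_GA=dA-u$, the element $\alpha=A\wedge(dA+u)$ satisfies $d_G\alpha=-u^2$. It is a first-order extension, and Eq.\ \eqref{eq:formula} gives the moment map $f_1=-A$, $f_2=0$. This accounts for the example of Miti and Ryvkin.
\end{ep}

To state the theorem, suppose that $\g$ is reductive. By Thm.\ \ref{thm:classical} there is a canonical equivariant projection
\[
\pr\colon\Lambda^+\g^\vee\to(\Lambda^+\g^\vee)^\g=\cP\oplus\Lambda^{\geq2}\cP\to\cP .
\]
Choose a homogeneous basis $\xi_1,\dots,\xi_r$ of $\cP$, and write $\pr=\sum_j\langle\,\cdot\,,c_j\rangle\,\xi_j$. The $c_j\in(\Lambda\g)^\g$ are the \textbf{primitive multivectors}. Finally, let
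\[
\cH=H(\Omega^G,d),\qquad \cD=\Lambda^{\geq2}\cP\otimes\cH ,
\]
and let $\cD^n$ be the part of $\cD$ of total degree $n$. Its elements are represented by cocycles in $\Lambda^{\geq2}\cP\otimes\Omega^G\subset C_\g^+$. If $G$ is compact and connected, then $\cH=H(M)$.

\begin{thm}\label{thm:main}
Let $G$ be a Lie group acting on $M$ and preserving the closed $(n+1)$-form $\omega$.
\begin{enumerate}
\item If $\alpha$ is a first-order extension of $\omega$, then the maps $f_k=\vs(k)(T\alpha)_k$ given by Eq.\ \eqref{eq:formula} form an equivariant homotopy moment map.
\end{enumerate}
Assume in addition that $G$ is connected and $\g$ is reductive.
\begin{enumerate}
\setcounter{enumi}{1}
\item The following are equivalent:
\begin{enumerate}
\item there is an equivariant homotopy moment map;
\item $\omega$ has a first-order extension;
\item each of the forms $\iota_{c_1}\omega,\dots,\iota_{c_r}\omega$ has an invariant primitive.
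\end{enumerate}
\item There is a bijection
\[
\Ext_1(\omega)\times\cD^n\longrightarrow\Mom^G(\omega),\qquad([\alpha],[\kappa])\longmapsto[T\alpha+\kappa].
\]
\item If $G$ is compact, then the natural map $\Mom^G(\omega)\to\Mom(\omega)$ is a bijection. Hence (2) and (3) apply to all moment maps, equivariant or not.
\end{enumerate}
\end{thm}

\subsection{Proof of the main theorem}
The first part rests on one observation.

\begin{lemma}\label{lem:kills}
For any $G$, the map $T$ vanishes on $\fj\otimes\Omega$.
\end{lemma}
\begin{proof}
Let $p\in I$ be homogeneous of polynomial degree $i$, and put $\Theta=[\theta,\theta]$. The invariance of $p$ gives
\[
p(\Theta,\Theta,\dots,\Theta)=(i-1)\,p(\theta,[\theta,\Theta],\Theta,\dots,\Theta),
\]
and $[\theta,\Theta]=0$ by the Jacobi identity. By Eq.\ \eqref{eq:phi}, it follows that $\rho\phi(p)$ is a multiple of $dt$. Since $\rho\phi$ is multiplicative, it kills the ideal of $B$ generated by $I^2$. This ideal is preserved by $e^{-\gamma}$, so $T$ kills it too.
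\end{proof}

For the rest of this section, except in the proof of part (1), $G$ is connected and $\g$ is reductive. Invariance under $G$ then means invariance under $\g$. A finite-dimensional $\g$-module $V$ on which the center acts trivially is completely reducible. We write $V=V^\g\oplus V'$, where $V'$ is the sum of the non-trivial simple submodules. Although $\Omega$ need not be completely reducible, the standard Casimir argument can be used in place of averaging.

\begin{lemma}\label{lem:casimir}
The complex $\bigl((V'\otimes\Omega)^\g,\id\otimes d\bigr)$ is acyclic.
\end{lemma}
\begin{proof}
Let $x_b$ and $x^b$ be bases of $[\g,\g]$ which are dual under the Killing form, and let $\lambda$ denote the representation on $V'$. The Casimir operator $\sum_b\lambda(x_b)\lambda(x^b)$ is invertible on $V'$. The operator
\[
s=-\sum_b\lambda(x_b)\otimes\iota_{v_{x^b}}
\]
commutes with $\g$, so it preserves the invariants. On invariants we have $\id\otimes\cL_{v_x}=-\lambda(x)\otimes\id$, and therefore
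\[
ds+sd=-\sum_b\lambda(x_b)\otimes\cL_{v_{x^b}}=\sum_b\lambda(x_b)\lambda(x^b)\otimes\id .
\]
So an automorphism of the complex is null-homotopic.
\end{proof}

\begin{lemma}\label{lem:target}
The inclusion $\Lambda^+\cP\otimes\Omega^G\subset(C_\g^+)^G$ is a quasi-isomorphism. Furthermore,
\[
\pi=\pr\otimes\id\colon(C_\g^+)^G\to\cP\otimes\Omega^G
\]
is a chain map. In cohomology it induces the projection $\Lambda^+\cP\otimes\cH\to\cP\otimes\cH$, whose kernel is $\cD$.
\end{lemma}
\begin{proof}
Since $\delta_{\CE}$ is equivariant, $\Lambda^+\g^\vee=\Lambda^+\cP\oplus(\Lambda^+\g^\vee)'$ is a splitting of complexes, with zero differential on the first summand. Filter $\bigl((\Lambda^+\g^\vee)'\otimes\Omega\bigr)^G$ by exterior degree. The filtration is finite, and the graded pieces are acyclic by Lemma \ref{lem:casimir}. Hence this summand is acyclic. All the claims follow.
\end{proof}

Let $Q=C_G^+/J$. By Lemmas \ref{lem:chain} and \ref{lem:kills}, $T$ induces a map $Q\to(C_\g^+)^G$ which anticommutes with the differentials. The key step is to compute the cohomology of $Q$ by means of this map.

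\begin{prop}\label{prop:key}
The composition $\pi T$ induces isomorphisms $H^{m+1}(Q)\cong(\cP\otimes\cH)^m$ for all $m$.
\end{prop}
\begin{proof}
For $i\geq1$, put $V_i=S^i\g^\vee/(\fj\cap S^i\g^\vee)$. By complete reducibility, $\fj\cap S^i\g^\vee$ is a direct summand of $S^i\g^\vee$. Hence
\[
Q=\bigoplus_{i\geq1}(V_i\otimes\Omega)^G .
\]
The projection of $S\g^\vee$ onto its invariants is linear over the invariants, so $\fj^\g=I^2$. Thus $V_i^\g$ is the part of $I/I^2$ of polynomial degree $i$.

Let $F^iQ$ be the sum of the terms of polynomial degree at least $i$. Let $F^i(\cP\otimes\Omega^G)$ be the sum of the terms of exterior degree at least $2i-1$. These are filtrations by subcomplexes, and they are finite in each total degree. The differential on the graded pieces is $d$, up to sign. By Lemma \ref{lem:formula}, $\pi T$ preserves the filtrations. Since $\cP$ lives in odd degrees, the map on the $i$-th graded pieces is
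\[
(\pr\circ\,\tau)\otimes\id\colon(V_i\otimes\Omega)^G\longrightarrow\cP_{2i-1}\otimes\Omega^G ,
\]
where $\cP_{2i-1}$ is the part of $\cP$ of degree $2i-1$. Here $\tau$ descends to $V_i$ by Lemma \ref{lem:kills}, because $\tau(p)=T(p\otimes1)$.

The map $\pr\circ\,\tau$ is equivariant with values in a trivial module, so it vanishes on $V_i'$. By Thm.\ \ref{thm:classical}, it sends $V_i^\g$ isomorphically onto $\cP_{2i-1}$. The displayed map is therefore surjective, with kernel $(V_i'\otimes\Omega)^G$. This kernel is acyclic by Lemma \ref{lem:casimir}. So $\pi T$ is a quasi-isomorphism on each graded piece, and hence a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm:main}]
(1) Lemmas \ref{lem:chain} and \ref{lem:kills} give $\bd T\alpha=\widetilde\omega-Td_G\alpha=\widetilde\omega$. The element $T\alpha$ is invariant because $\alpha$ is.

(2) Part (1) shows that (b) implies (a). Since the $c_j$ have odd degree,
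\[
\pi\widetilde\omega=\sum_j\xi_j\otimes\iota_{c_j}\omega .
\]
So (c) says that $\pi\widetilde\omega$ is exact in $\cP\otimes\Omega^G$. This follows from (a), because $\pi$ is a chain map.

Now assume (c). The element $d_G\omega$ lies in $C_G^+$ and defines a cocycle in $Q$. Lemma \ref{lem:chain}, applied to $\alpha=\omega$, gives $Td_G\omega=\widetilde\omega$. Hence $\pi T$ sends the class $[d_G\omega]\in H^{n+2}(Q)$ to zero. By Prop.\ \ref{prop:key}, there is $\beta\in C_G^+$ with $d_G\omega+d_G\beta\in J$. Then $\omega+\beta$ is a first-order extension.

(3) By (2), we may assume that both sides are non-empty. Then $\Ext_1(\omega)$ is an affine space over $H^{n+1}(Q)$, and $\Mom^G(\omega)$ is an affine space over $H^n\bigl((C_\g^+)^G\bigr)$. The map in the statement is well defined and affine, with linear part
\[
H^{n+1}(Q)\oplus\cD^n\longrightarrow H^n\bigl((C_\g^+)^G\bigr),\qquad(\beta,\kappa)\longmapsto T\beta+\kappa .
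\]
By Lemma \ref{lem:target}, $\cD^n$ is the kernel of the surjection induced by $\pi$. By Prop.\ \ref{prop:key}, $T$ maps $H^{n+1}(Q)$ isomorphically onto a complement of this kernel. So the linear part is an isomorphism.

(4) For compact connected $G$, the inclusion $\Omega^G\subset\Omega$ is a quasi-isomorphism. By the K\"unneth formula, so is $\Lambda^+\cP\otimes\Omega^G\subset C_\g^+$. By Lemma \ref{lem:target}, so is $(C_\g^+)^G\subset C_\g^+$. Hence $\widetilde\omega$ is exact in one of these two complexes if and only if it is exact in the other, and its primitives modulo coboundaries correspond bijectively.
\end{proof}

\begin{remark}
Let $G$ be reductive with finitely many components, and let $G_0$ be its identity component. The maps $T$ and $\pi$ for $G_0$ commute with the finite group $G/G_0$, and taking invariants under a finite group is exact. So parts (2) and (3) hold for $G$ as well, provided that (c) and $\cD$ are formed using $G_0$, and $\cD^n$ is replaced by its $G/G_0$-invariant part. In particular, a compact Lie group admits a moment map if and only if $\omega$ has a first-order extension, since any moment map can be averaged to an equivariant one.
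\end{remark}

\section{Moment maps arising from Cartan cocycles}\label{sec:range}
Here we compare moment maps with true extensions. We continue to assume that $G$ is connected and $\g$ is reductive.

\subsection{A complete pair of obstructions}
Let $\varphi$ be an equivariant moment map. Using Thm.\ \ref{thm:main}, write $[\varphi]=[T\alpha+\kappa]$, and define
\[
\kappa(\varphi)=[\kappa]\in\cD^n,\qquad o(\varphi)=[d_G\alpha]\in H^{n+2}(J).
\]
Changing $\alpha$ by an element of $d_GC_G^++J$ changes $d_G\alpha$ by an element of $d_GJ$. So both classes depend only on $[\varphi]$.

\begin{cor}\label{cor:obstr}
The class $[\varphi]$ lies in the image of $T\colon\Ext(\omega)\to\Mom^G(\omega)$ if and only if $\kappa(\varphi)=0$ and $o(\varphi)=0$.
\end{cor}
\begin{proof}
If $[\varphi]=[T\alpha]$ with $d_G\alpha=0$, then both classes vanish by definition. Conversely, suppose that $[\varphi]=[T\alpha]$ and $d_G\alpha=d_G\beta$ with $\beta\in J$. Then $\alpha-\beta$ is an extension of $\omega$, and $T(\alpha-\beta)=T\alpha$ by Lemma \ref{lem:kills}.
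\end{proof}

\begin{ep}
In \cite[Sec.\ 7.5]{CFRZ}, the torus $S^1\times S^1$ acts on $S^1\times S^1\times\R$. The moment map of an extension is modified there by a map $\tilde f_1$ with values in closed $1$-forms, and by a constant $\tilde f_2\in\Lambda^2\g^\vee$. These two modifications are exactly our two obstructions. One finds that $\kappa(\varphi)=\tilde f_2$, and that $o(\varphi)$ is the quadratic polynomial $x\mapsto\iota_{v_x}\tilde f_1(x)$.
\end{ep}

\subsection{Forms of low degree}
Both obstructions are quadratic in the generators of the invariant algebras, so they cannot appear in low degrees. The resulting bound is sharp.

\begin{thm}\label{thm:range}
Let $G$ be a connected Lie group with reductive Lie algebra, and consider the condition
\begin{equation}\label{eq:range}
n=1,\qquad\text{or}\qquad\g\text{ is semisimple and }n\leq5. \tag{$*$}
\end{equation}
\begin{enumerate}
\item If \eqref{eq:range} holds, then $T\colon\Ext(\omega)\to\Mom^G(\omega)$ is a bijection for every $(M,\omega)$.
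\item If $G$ is compact and non-trivial and \eqref{eq:range} fails, then there is a compact $G$-manifold with an invariant closed $(n+1)$-form which has an equivariant moment map but no extension. There is also a non-compact example in which the form is non-degenerate.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The complex $J$ always vanishes in degrees below $4$, and $\cD$ vanishes in degrees below $2$. If $\g$ is semisimple, there are no invariant linear forms. Then $I$ starts in degree $4$ and $\cP$ in degree $3$. So $J$ vanishes in degrees below $8$, and $\cD$ in degrees below $6$. In both cases of \eqref{eq:range}, we get $\cD^n=0$, and $J=0$ in degrees up to $n+2$. Thus $\Ext(\omega)=\Ext_1(\omega)$, and Thm.\ \ref{thm:main} applies.

(2) We generalize Example \ref{ep:hopf}. Fix an invariant inner product on $\g$.
\begin{itemize}
\item If $\g$ is not semisimple, let $i=1$, let $L=\mathrm U(1)\to G$ be a central circle, and let $p\in I$ be the inner product with its generator.
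\item If $\g$ is semisimple, let $i=2$, let $L=\SU(2)\to G$ be a root homomorphism, and let $p\in I$ be the squared norm.
\end{itemize}
In both cases $p$ has polynomial degree $i$ and restricts non-trivially to the Lie algebra of $L$. The failure of \eqref{eq:range} means that $m:=n+2-4i\geq0$.

Let $S=S^{4i-1}\to S^{2i}$ be the Hopf bundle with structure group $L$, and let $N=S\times_LG$ be the associated principal $G$-bundle. We use Cartan's theorem for free actions of compact groups \cite[Ch.\ 5]{GS}. It says that pullback identifies the cohomology of the base with that of the Cartan model, and that an invariant polynomial corresponds to its Chern--Weil class. So there are a closed $2i$-form $\sigma$ on $S^{2i}$ and an element $\beta\in C_G(N)$ of degree $2i-1$ such that
\[
d_G\beta=\sigma-p .
\]
The class of $\sigma$ is a non-zero multiple of the $i$-th Chern class of the Hopf bundle, so $\int\sigma\neq0$. Also $\sigma^2=0$ for dimensional reasons.

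Let $M=N\times(S^1)^m$, with $G$ acting trivially on the torus, and let $\nu$ be a volume form on the torus. Put
\[
\alpha=\beta\,(\sigma+p)\,\nu,\qquad\omega=\alpha_0=\beta_0\wedge\sigma\wedge\nu .
\]
Then $\alpha$ has degree $n+1$, and
\[
d_G\alpha=(\sigma-p)(\sigma+p)\,\nu=-p^2\nu\in J .
\]
So $\omega$ is closed and $\alpha$ is a first-order extension. By Thm.\ \ref{thm:main}, there is an equivariant moment map.

Pull $\omega$ back along the bundle map $S\to N$. Since $d\beta_0=\sigma$, Whitehead's integral formula for the Hopf invariant \cite[\S17]{BT} gives
\[
\int_{S\times(S^1)^m}\omega=\pm\Bigl(\int\sigma\Bigr)^2\int\nu\neq0 .
\]
Hence $\omega$ is not exact. On the other hand,
\[
H^{n+1}(C_G(M))\cong H^{n+1}\bigl(S^{2i}\times(S^1)^m\bigr)=0,
\]
because $2i+m<n+1$. An extension of $\omega$ would thus be $d_G$-exact, and then $\omega$ would be exact. So there is no extension.

Finally, let $\varpi\colon\Lambda^nT^*M\to M$ be the projection. The tautological $n$-form $\chi$ on $\Lambda^nT^*M$ is invariant. In local coordinates, $d\chi=\sum_Ady_A\wedge dx^A$, where $A$ runs over multi-indices of length $n$. Suppose a vector contracts to zero with $\varpi^*\omega+d\chi$. The terms containing some $dy_A$ show that it is vertical, and the remaining terms then show that it is zero. So this form is non-degenerate. It has the first-order extension $\varpi^*\alpha+d_G\chi$. It has no extension, since its pullback to the zero section is $\omega$.
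\end{proof}

\section{Examples}\label{sec:examples}
In this section $G$ is compact and connected. Consider two subspaces of $H(M)$:
\[
\cA_\infty=\text{image of }H(C_G)\to H(M),\qquad
\cA_1=\{[\beta]\ :\ \beta\in\Omega^G\text{ closed},\ \widetilde\beta\text{ exact in }C_\g^+\}.
\]
Lemma \ref{lem:chain} gives $\cA_\infty\subset\cA_1$. The form $\omega$ has a moment map if and only if $[\omega]\in\cA_1$. It has an extension if and only if $[\omega]\in\cA_\infty$: if a cocycle $\alpha$ has $\alpha_0=\omega+d\eta$ with $\eta$ invariant, then $\alpha-d_G\eta$ extends $\omega$. In degrees $0$ and $1$ the two subspaces agree, since there $\widetilde\beta$ is exact only if it is zero.

Identify $C_\g$ with the left-invariant forms on $G\times M$. For invariant $\beta$, the element $e^{-\gamma}\beta$ is the pullback of $\beta$ along the action map $\act\colon G\times M\to M$ \cite[Prop.\ 6.4]{CFRZ}. Hence, for $c\in(\Lambda\g)^\g$, the operator $\iota_c$ descends to $H(M)$. Up to sign, it is the contraction of $c$ with
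\[
\act^*\colon H(M)\to(\Lambda\g^\vee)^\g\otimes H(M).
\]
As in \cite{MR}, a class $w$ lies in $\cA_1$ if and only if $\act^*w=1\otimes w$. Equivalently, $\iota_cw=0$ for all invariant $c$ of positive degree.

Let $q\colon G\to M$ be an orbit map. If $w$ and $c$ have the same degree, then $\iota_cw$ is the constant $\pm\langle q^*w,c\rangle$.

\subsection{Volume forms}

\begin{lemma}\label{lem:volume}
Let $M$ be compact and oriented, with an invariant volume form $\nu$. For $c\in(\Lambda^k\g)^\g$ and $w\in H^k(M)$,
\[
\int_Mw\wedge\iota_c\nu=\pm\langle q^*w,c\rangle\int_M\nu .
\]
In particular, $\iota_c\nu$ is exact if and only if $c$ annihilates $q^*H^k(M)$.
\end{lemma}
\begin{proof}
Represent $w$ by an invariant form $\beta$. Since $\nu$ has top degree, $\beta\wedge\iota_c\nu=\pm(\iota_c\beta)\,\nu$ at each point. Integrating gives the formula. The last statement follows by Poincar\'e duality.
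\end{proof}

Thus, if $\dim M\geq2$, the volume form has a moment map if and only if $q^*$ vanishes in positive degrees. For spheres, this existence problem was solved in \cite{MR}.

\subsection{Homogeneous spaces}
Let $K\subset G$ be a closed connected subgroup and let $M=G/K$. Recall that $M$ is \textbf{formal} if its de Rham algebra is connected to $H(M)$ by a chain of quasi-isomorphisms of differential graded algebras. Compact symmetric spaces are formal, while $\SU(6)/(\SU(3)\times\SU(3))$ is not.

We need the following classical facts; see \cite[Ch.\ II, XI]{GHV} and the summary in \cite[Sec.\ 2.2, 3.1]{CF}. Let $R=(S\mathfrak k^\vee)^K$. This is a polynomial algebra on $\rk K$ generators, and it is the equivariant cohomology of $M$.
\begin{enumerate}
\item[(i)] The algebra $H(M)$ is the homology of the Koszul complex $R\otimes\Lambda\cP$ of the restrictions to $\mathfrak k$ of the $\rk G$ generators of $I$. The number of factors from $\cP$ gives a second, multiplicative grading $H(M)=\bigoplus_kE_k$, and $E_0=\cA_\infty$.
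\item[(ii)] The image of $q^*$ is $\Lambda\widehat\cP$ for a graded subspace $\widehat\cP\subset\cP$. There are homogeneous classes $y_1,\dots,y_s\in E_1$ which $q^*$ maps to a basis of $\widehat\cP$.
\item[(iii)] $M$ is formal if and only if $s=\rk G-\rk K$. In that case the $y_j$ can be chosen so that their monomials form a basis of $H(M)$ over $E_0$.
\end{enumerate}

\begin{thm}\label{thm:formal}
The following are equivalent:
\begin{enumerate}
\item every invariant closed form on $G/K$ which has a homotopy moment map has an extension in the Cartan model;
\item $G/K$ is formal.
\end{enumerate}
\end{thm}
\begin{proof}
Statement (1) means that $\cA_1=E_0$.

Assume (1). We first locate the top class of $M$. Since $E_0$ is finite-dimensional, the ideal of $R$ defining the Koszul complex has depth $\rk K$. By depth sensitivity of the Koszul complex \cite[Thm.\ 16.8]{Mat}, the largest $k$ with $E_k\neq0$ is $\rk G-\rk K$. The top cohomology of $M$ is one-dimensional, so it lies in a single $E_{k_0}$. By Poincar\'e duality, each non-zero $E_k$ pairs non-trivially with $E_{k_0-k}$. Hence $k_0=\rk G-\rk K$.

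Now let $y=y_1\cdots y_s$, and let $m$ be its degree. By (ii), $q^*y\neq0$, and $q^*$ vanishes in degrees above $m$. Choose $c\in(\Lambda^m\g)^\g$ with $\langle q^*y,c\rangle\neq0$, and put $w=[\iota_c\nu]$, where $\nu$ is an invariant volume form. For invariant $c'$ of positive degree, Lemma \ref{lem:volume} gives
\[
\iota_{c'}w=[\iota_{c\wedge c'}\nu]=0 .
\]
So $w\in\cA_1=E_0$. The same lemma shows that $yw$ is a non-zero top class, and it lies in $E_s$. Therefore $s=\rk G-\rk K$, and $M$ is formal by (iii).

Assume (2), and let $w\in\cA_1$ be homogeneous and non-zero. Let $Y$ be the span of the monomials in the $y_j$. The map $q^*$ is injective on $Y$. By (iii), we can write $w=\sum_la_lz_l$, where $(a_l)$ is a homogeneous basis of $E_0$ and the $z_l\in Y$ are homogeneous. Let $k$ be the largest degree of a non-zero $z_l$, and suppose that $k>0$.

The map $\act^*$ is multiplicative, and $E_0\subset\cA_1$ lives in even degrees. So each $\iota_c$ is $E_0$-linear. For all $c\in(\Lambda^k\g)^\g$, we obtain
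\[
0=\iota_cw=\pm\sum_{|z_l|=k}\langle q^*z_l,c\rangle\,a_l .
\]
Hence $q^*z_l=0$ whenever $z_l$ has degree $k$. This contradicts the injectivity of $q^*$ on $Y$. So $k=0$, and $w\in E_0$.
\end{proof}

\section{Relation to other work}\label{sec:other}

\subsection{Homotopy moment maps}
Formula \eqref{eq:formula} is due to Callies, Fr\'egier, Rogers and Zambon. They derive it for Cartan cocycles from a simplicial connection \cite[App.\ B]{CFRZ}, and our homotopy $\phi$ is an algebraic counterpart of that connection on the $1$-simplex. What is new is the weaker hypothesis, its necessity, and the resulting classification. The operator $\gamma$ is used to write the moment map equation in Getzler's lectures \cite{Getzler}. The recent relative theory of Djounvouna \cite{Dj} also passes from Cartan cocycles to moment maps.

Uribe \cite{Uribe} identifies closed BRST extensions with certain actions on differential graded manifolds. This prompted the question in \cite[Sec.\ 12.3]{CFRZ} which is answered by Thm.\ \ref{thm:brst}.

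The criteria of \cite{FLZ,RW,MR} decide existence in terms of $H^+_{\CE}(\g)\otimes H(M)$. For compact groups, the equivalence of (a) and (c) in Thm.\ \ref{thm:main} follows quickly from them. They also underlie Sec.\ \ref{sec:examples}.

\subsection{The small Cartan model}
Goresky, Kottwitz and MacPherson \cite{GKM} introduced the complex $(S\g^\vee)^\g\otimes\Omega^G$ with differential $d-\sum_jp^j\iota_{c_j}$, where the $p^j$ generate $I$. Alekseev and Meinrenken \cite{AM} constructed an explicit equivalence between it and the Cartan model. Condition (c) of Thm.\ \ref{thm:main} says that $\omega$ extends modulo $I^2$ in this small model. Their work thus points to the equivalence of (b) and (c), and it motivated our definition. The proof given here does not use their comparison map.

\subsection{Gauged Wess--Zumino terms}
An extension of $\omega$ is the same as a gauging of the associated Wess--Zumino term. Figueroa-O'Farrill and Stanciu \cite{FS} study the obstruction to gauging in the cohomology of $C_G^+$, and prove vanishing theorems for compact groups under hypotheses on $M$. Thm.\ \ref{thm:range} requires no hypothesis on $M$: for connected semisimple groups and $n\leq5$, gauging is possible exactly when there is an equivariant homotopy moment map.

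\section{Concluding remarks}\label{sec:end}
We close with two questions that our results do not settle.
\begin{itemize}
\item Thm.\ \ref{thm:brst} and the first part of Thm.\ \ref{thm:main} hold for all Lie groups, but the converse in the Cartan model uses reductivity. Does an equivariant moment map always force the existence of a first-order extension?
\item Replacing $I^2$ by $I^{k+1}$ defines extensions of order $k$. These interpolate between moment maps and Cartan cocycles. What additional structure on the observables do they describe?
\end{itemize}

\appendix
\section{Proof of Lemma \ref{lem:formula}}\label{app}
Since $T\alpha_0=0$, it suffices to treat $\alpha_i$ for $i\geq1$. Write $\alpha_i=u^{a_1}\cdots u^{a_i}\alpha_{a_1\dots a_i}$, with symmetric coefficients in $\Omega$ and summation over repeated indices. Then
\[
e^{-\gamma}\alpha_i=\sum_{j\geq0}\frac{(-1)^j}{j!}\,u^{a_1}\cdots u^{a_i}\,\theta^{b_1}\cdots\theta^{b_j}\,\iota_{b_j}\cdots\iota_{b_1}\alpha_{a_1\dots a_i}.
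\]
We apply $\rho\phi$ using Eq.\ \eqref{eq:phi}, and extract the coefficient of $dt$. One of the $i$ factors $u$ contributes $\theta$, each of the others contributes $-\frac12t(1-t)[\theta,\theta]$, and each $\theta^b$ contributes a factor $t$. Moving $\theta^{b_1}\cdots\theta^{b_j}$ to the front cancels the sign $(-1)^j$. With $k=j+2i-1$, the component of $T\alpha_i$ of exterior degree $k$ is therefore
\[
\frac{(-1)^i\,i}{2^{i-1}j!}\Bigl(\int_0^1t^{k-i}(1-t)^{i-1}dt\Bigr)\,
\theta^{b_1}\cdots\theta^{b_j}\,\theta^{a_1}[\theta,\theta]^{a_2}\cdots[\theta,\theta]^{a_i}\,
\iota_{b_j}\cdots\iota_{b_1}\alpha_{a_1\dots a_i}.
\]
The integral equals $(k-i)!\,(i-1)!/k!$. As a multilinear map on $\g$, the expression following it is
\[
k!\,\Alt_k\bigl(\iota_\g^j\alpha_i(\cdot,[\cdot,\cdot],\dots,[\cdot,\cdot])\bigr).
\]
This proves Eq.\ \eqref{eq:formula}. The term with $j=0$ is $(\tau\otimes\id)\alpha_i$. \qed

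\end{document}
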